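\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\Tw}{\mathbf{Tw}}
\newcommand{\LL}{\mathbf L}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sP}{\mathscr P}
\newcommand{\sC}{\mathscr C}
\newcommand{\sV}{\mathscr V}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\colim}{colim}

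\title[The integral identity for d-critical stacks]{The integral identity for d-critical stacks in motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivorra lifted the integral identity of Kontsevich and Soibelman to the motivic stable homotopy category for an invariant function on a vector bundle. We extend his theorem to equivariant morphisms of algebraic stacks with a relative d-critical structure, where the function exists only locally and up to quadratic terms. The identity holds over the motivic sphere, for all equivariant coefficients, and in twisted form it needs no orientation. For an oriented d-critical stack with affine stabilizers it gives the integral identity for graded and filtered points in exponential \'etale motives with integer coefficients.
\end{abstract}
\maketitle

\section{Introduction}

The integral identity of Kontsevich and Soibelman \cite{KS} computes the integral of the vanishing cycles of a $\Gm$-invariant function along the attracting directions. Donaldson--Thomas theory needs it on moduli stacks. There one has no global function, only a d-critical structure in the sense of Joyce \cite{Joyce,BBBJ}. This paper proves the identity in that generality in motivic stable homotopy theory.

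For one function on a vector bundle with a linear action, Ivorra \cite[Theorem 3.1]{Ivorra} deduced from Braden's theorem \cite{Braden} an isomorphism
\[\pi^+_{\sigma!}e^{+*}_\sigma\Psi_f(A)\simeq\Psi_{f^0}(\pi^+_{\eta!}e^{+*}_\eta A)\]
in $\SH$. Pham \cite{Pham} extended it to functions on algebraic spaces with a locally linearizable action, following Richarz's treatment of \'etale sheaves \cite{Richarz}. For stacks without a global function, the identity was proved by Bu in a localized Grothendieck ring \cite{Bu}, and by Kinjo--Park--Safronov \cite{KPS} and Descombes \cite{Des1,Des2} for the perverse sheaf of \cite{BBDJS,BBBJ}. Descombes also treats mixed Hodge modules and perverse Nori motives. These sheaf-theoretic proofs glue objects and isomorphisms in the heart of a perverse t-structure. That method is not available in $\SH$, and for Voevodsky motives the t-structure is conjectural.

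Our main result, Theorem \ref{theo:main}, concerns a $\Gm$-equivariant morphism of stacks $X\to B$ with an invariant relative d-critical structure. The local vanishing cycle functors glue to a functor $\sP_X$ from motives on $B$ to twisted exponential motives on $X$, and hyperbolic localization $L$ satisfies
\[L_X\sP_X(A)\simeq\sP_{X^0}(L_BA)\]
for every equivariant $A$. When $X=B$ is a vector bundle this is Ivorra's theorem, which is the local input of our proof. When $B$ is a point, the action is trivial and $X$ is oriented, it gives
\[\mathrm{gr}_!\,\mathrm{ev}^*\sP_X\simeq\LL^{\ind/2}\otimes\sP_{\mathrm{Grad}(X)}\]
in exponential \'etale motives with integer coefficients (Theorem \ref{theo:etale}). No derived enhancement or quotient presentation is assumed.

The t-structure is replaced by the contractibility of a category of critical charts. The idea of gluing by contractibility up to $\A^1$-isotopy is due to Hennion, Holstein and Robalo \cite{HHR}, who work with derived Deligne--Mumford stacks. We need an equivariant and relative statement for Artin stacks, and we prove it directly. Relative d-critical structures, and the analogue of $\sP_X$ for constructible sheaves, come from Khan--Kinjo--Park--Safronov \cite{KKPS}. A general motivic Thom--Sebastiani theorem is proved by Descombes and Scholbach \cite{DS}. We use only a version for quadratic bundles, and include its proof.

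We do not claim that a square root of the canonical bundle removes the twist in $\SH$; we prove this for \'etale motives. Nor do we compare the square root induced on the fixed locus with the conventions of \cite{KPS,Des2}.

\par\smallskip{\itshape Content of this work}\par\smallskip

Section \ref{sec:exp} sets up vanishing cycles in exponential motives, and Section \ref{sec:glue} glues them. The main theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:etale} applies it to \'etale and virtual motives. The two appendices contain the geometry of equivariant atlases and of critical charts.

\par\smallskip{\itshape Notation and convention}\par\smallskip

The ground field $k$ has characteristic zero. Varieties are separated $k$-schemes of finite type. Stacks are algebraic, quasi-separated, locally of finite type over $k$, and have affine stabilizers.

We write $\D$ either for $\SH$ or, with $k$ algebraically closed, for $\mathbf{DA}^{\text{\'et}}(-,\mathbf Z)$. These are $\infty$-categories, extended to stacks with their six operations as in \cite{CD,Khan}. Sheaves are hypersheaves for the Nisnevich topology in the first case and the \'etale topology in the second. A \emph{cover} is a family of smooth morphisms that is jointly surjective on $K$-points for every field $K$. Covers have Nisnevich-local sections, so sheaves satisfy descent for them. We put $\LL=\one(-1)[-2]$, and $\Th(N)$ is the Thom object of a vector bundle $N$. Evident inverse images are often omitted.

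If $\Gm$ acts on a stack $X$, then $X^0$ and $X^+$ are the stacks of equivariant maps to $X$ from $\Spec k$ and from $\A^1$ (see \cite{HL,AHR1}). Evaluation at $1$, evaluation at $0$ and constant maps give
\[e^+:X^+\to X,\qquad\pi^+:X^+\to X^0,\qquad s^+:X^0\to X^+.\]
We set $L_X=s^{+!}e^{+*}$. For the trivial action, $X^0=\mathrm{Grad}(X)$, $X^+=\mathrm{Filt}(X)$, $e^+=\mathrm{ev}$ and $\pi^+=\mathrm{gr}$. A motive is \emph{equivariant} if it lies in the stable subcategory generated by the objects whose inverse images under the action and under the projection are isomorphic. For the trivial action this is no condition. The attracting and repelling parts of an equivariant bundle $N$ on a fixed locus are $N^{>0}$ and $N^{<0}$.

\section{Exponential motives and vanishing motivic sheaves}\label{sec:exp}

Let $\E(W)$ be the quotient of $\D(W\times\A^1)$ by the inverse images of objects of $\D(W)$, with additive convolution as tensor product. This is the six functor formalism of exponential motives of Gallauer and Pepin Lehalleur \cite{GPL}. The operations $h^*,h_*,h_!,h^!$ are induced by those of $\D$, and the zero section gives a monoidal functor $\D\to\E$.

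For a function $f$ on $W$, let $\exp(f)$ be the direct image of $\one$ under the graph of $f$. Viewed as correspondences from a point to $W\times\A^1$, graphs are natural in $(W,f)$ and turn sums into convolutions. So $\exp$ is a symmetric monoidal functor $\mathcal O(W)\to\Pic\E(W)$, natural in $W$. If $p:\A^1\to\Spec k$ is the projection and $z$ is the coordinate, then $p_!\exp(z)=0$.

Let $t$ be the coordinate of another affine line, and let $j$ and $i$ be the inclusions of $\{t\ne0\}$ and $\{t=0\}$. Ayoub's nearby functor for $t$ \cite[\S3.5]{Ayoub} induces
\[\Psi:\E(W\times\Gm)\to\E(W),\qquad\Psi(N)=i^*j_*(N\otimes\mathscr U);\]
see \cite[Proposition 2.1]{Ivorra}. The object $\mathscr U\in\D(\Gm)$ is defined as a sifted colimit of commutative algebras, so it is a commutative algebra. The functor $\Psi$ commutes with colimits, smooth inverse images, proper direct images, and tensoring with invertible objects defined on $W\times\A^1$. It sends the inverse image of $M\in\E(W)$ to $M$. Indeed, by resolution of singularities the categories $\D$ are generated by Tate twists of proper direct images of $\one$ from smooth varieties, which reduces this to Ayoub's formula $\Psi(\one)=\one$ over a point. We define
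\[\Phi_f(M)=\Psi\bigl(M\otimes\exp(f/t^2)\bigr),\qquad\Phi_f=\Phi_f(\one).\]

\begin{prop}[Braden, Ivorra, Pham]\label{prop:local}
Let $U$ be an affine variety with a $\Gm$-action and an invariant function $f$.
\begin{enumerate}
\item The morphism $s^{+!}\to\pi^+_!$ is invertible on equivariant objects of $\E(U^+)$.
\item For equivariant $M\in\E(U)$, we have $L_U\Phi_f(M)\simeq\Phi_{f^0}(L_UM)$.
\end{enumerate}
\end{prop}

\begin{proof}
Embed $U$ in a representation. Then (1) is \cite[Proposition B.1]{Ivorra}. For (2), apply \cite[Theorem 3.1]{Ivorra} to the function $t$ and the object $M\otimes\exp(f/t^2)$, and use (1) and the projection formula. The same statements hold for \'etale motives \cite{Pham}.
\end{proof}

The next proposition relates $\Phi_f$ to the monodromic nearby functor of \cite{IS}; compare \cite[\S5]{DS}.

\begin{prop}\label{prop:mon}
Let $W$ be a variety, and let $M$ be the extension by zero of $A\in\SH(\{f\ne0\})$. Then $\Phi_f(M)$ is the class of the extension by zero of $\Psi^{\mathrm{mon}}_f(A)$ from $f^{-1}(0)\times\Gm$ to $W\times\A^1$, up to inversion on $\Gm$.
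\end{prop}

\begin{proof}
Let $N$ be the direct image of $M$ under the graph of $f$, and put $m(a,t)=at$. Nearby cycles are invariant under the base change $t\mapsto t^2$ \cite[\S3.5]{Ayoub}, so $\Phi_f(M)$ is the class of $\Psi(m^*N)$. Over $a\ne0$ this is the nearby motive of $A$ for the function $f/a$, as required.

It remains to prove vanishing over $a=0$. The object $\mathscr U$ lies in the localizing subcategory generated by the Tate twists of the $[n]_*\one$, where $[n](t)=t^n$. So it suffices to show that $G=j_*(m^*N\otimes[n]_*\one)$ vanishes on $a=t=0$. This object is equivariant for the weights $(-n,n)$ on $(a,t)$. Its $!$-restriction to the repeller $t=0$ is zero, and its restriction to the attractor $a=0$ is supported on $t=0$. Braden's theorem \cite[Appendix B]{Ivorra} gives the vanishing.
\end{proof}

\begin{lemm}\label{lemm:support}
Let $U\to B$ be smooth and $A\in\E(B)$. Then $\Phi_f(A|_U)$ is supported on the zero locus of $d_{U/B}f$.
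\end{lemm}

\begin{proof}
Outside that locus, $U\to B\times\A^1$ is smooth. So we may take $U=B\times\A^1$, with $f=y$ the coordinate. The smooth maps $(y,z,t)\mapsto(y,t)$ and $(y,z,t)\mapsto(y+t^2z,t)$ agree over $t=0$. Hence $G=\Phi_y(A)$ satisfies $p^*G\simeq p^*G\otimes\exp(z)$, where $p$ forgets $z$. Applying $p_!$ gives $G\otimes\LL=0$.
\end{proof}

\begin{lemm}\label{lemm:quad}
Let $r:N\to W$ be a vector bundle on a variety, with a nondegenerate quadratic form $q$. Put $\gamma(q)=r_!\exp(q)$.
\begin{enumerate}
\item The object $\gamma(q)$ is invertible, and $\Phi_q\simeq0_*\gamma(q)$ compatibly with arbitrary base change in $W$.
\item For $f\in\mathcal O(W)$ and $M\in\E(W)$, the product $r^*\Phi_f(M)\otimes\Phi_q\to\Phi_{f+q}(r^*M)$ is an isomorphism.
\item If $W=Y\times\A^n$, then $\gamma(q)$ is an inverse image from $Y$.
\end{enumerate}
\end{lemm}

\begin{proof}
The form $q\perp-q$ is the pairing on $N\oplus N^\vee$. The $!$-image of its exponential along $N^\vee$ is supported on the zero section of $N$, where it is an inverse Thom object. So $\gamma(q)$ is invertible.

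Let $\bar N$ be the projective completion of $N$, and let $P\in\E(W\times\Gm)$. Extend $r^*P\otimes\exp(q/t^2)$ by zero to $\bar N$, and let $G$ be its image under $\Psi$. We claim that $G$ is supported on the zero section. Zariski-locally, $q=\sum a_lw_l^2$. Use the chart $v_0=1/w_1$, $v_l=w_l/w_1$ of $\bar N$. Adjoin a variable $z$, and a function $\lambda\ne0,-1$ with
\[\lambda^2=1+t^2zv_0^2/a_1.\]
Adjoining $\lambda$ is an \'etale extension that is trivial over $t=0$. The maps to $\bar N\times\A^1$ given by $(v,t)$ and by $(v/\lambda,t)$ are smooth near $t=0$ and agree over $t=0$. They pull back the divisor at infinity to the same divisor, and $q(v/\lambda)=q(v)+t^2z$. As in Lemma \ref{lemm:support}, $G$ vanishes on this chart. Such charts cover the complement of the zero section, which proves the claim.

Now take the proper direct image to $W$ and rescale the fibres by $t$. This gives
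\[0^*G\simeq\Psi\bigl(P\otimes r_!\exp(q/t^2)\bigr)\simeq\Psi(P\otimes\gamma(q))\simeq\Psi(P)\otimes\gamma(q).\]
These isomorphisms are compatible with base change morphisms and with products. Taking $P=\one$ and $P=M\otimes\exp(f/t^2)$ proves (1) and (2).

For (3), induction reduces us to $n=1$. We must show that $\gamma(q)\to p^*p_\sharp\gamma(q)$ is invertible, and this can be checked on a stratification of $Y$. By Harder's theorem, a nondegenerate quadratic form over $K[x]$ is extended from $K$ when $K$ is a field of characteristic different from $2$ \cite[Chapter VII]{Lam}. By spreading out, $q$ is therefore constant along $\A^1$ on each stratum of some stratification.
\end{proof}

All higher coherences below will come from a single lax monoidal functor. A \emph{datum} based at a variety $T$ is a tuple $(W,f,Y,Z;M)$ together with a morphism $\tau:T\to Z$. Here $W$ is a variety, $f\in\mathcal O(W)$, $Z\subset Y\subset W$ are closed, and $M\in\E(W)$. We omit $Y,Z$ if both equal $W$, and we omit $M$ if it is $\one$. A morphism $D'\to D$ of data is a map $h:W'\to W$, together with a morphism $h^*M\to M'$, such that
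\[fh=f',\qquad h\tau'=\tau,\qquad h(Y')\subset Y,\qquad Y'\cap h^{-1}(Z)\subset Z'.\]
The product $D\times D'$ is formed by taking products of spaces, the sum of the functions and the exterior product of the coefficients. Put
\[\Theta(W,f,Y,Z;M)=\tau^*(Z\hookrightarrow Y)^!\bigl(\Phi_f(M)|_Y\bigr)\in\E(T).\]

Then $\Theta$ is a contravariant lax symmetric monoidal functor, natural in $T$. To see this, note that it is composed of inverse images, of $\exp$, of tensoring with $\mathscr U$, and of two right adjoints: $j_*$ and the functor of sections with support in $Z$. Their left adjoints are $j^*$ and the inclusion of the objects supported on $Z$. Both commute with exterior products and with inverse images along morphisms of data. So the right adjoints assemble into lax symmetric monoidal functors on the total categories \cite[\S7.3.2]{HA}.

The functor $\Theta$ does not change on passing to an \'etale neighbourhood of $\tau$. It therefore extends to germs of data along $T$, regarded as pro-objects.

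\section{The vanishing motive of a d-critical stack}\label{sec:glue}

Let $X\to B$ be a morphism of stacks, where $B$ has affine diagonal. A \emph{potential} $\fs$ on $X/B$ is a rule that assigns a function on $V_1$ to every square-zero thickening $V\subset V_1$ of affine varieties over $B$ equipped with a $B$-morphism $V\to X$, compatibly with inverse images. This is a reformulation of a section of the sheaf $\mathcal S$ of \cite{Joyce,KKPS}. If $V$ is closed in a smooth affine $B$-scheme $U$, with ideal $I$, we get a class in $\mathcal O(U)/I^2$. Every representative $f$ of this class satisfies $d_{U/B}f\in I\Omega_{U/B}$.

\begin{defi}
Let $V$ be an affine variety, smooth over $X$. A \emph{chart} of $V$ is a closed $B$-embedding of $V$ in an affine variety $U$ smooth over $B$, together with a representative $f\in\mathcal O(U)$ of $\fs$ such that $V$ is the zero scheme of $d_{U/B}f$. The potential $\fs$ is a \emph{d-critical structure} if the varieties $V$ that have a chart are jointly surjective onto $X$.
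\end{defi}

We treat two cases together. Let $H$ be the trivial group or $\Gm$, acting on $X\to B$ and preserving $\fs$. All maps and charts are taken $H$-equivariant, and the functions $f$ invariant. Let $\sV_H$ be the category of the $V$ that have a chart, with smooth $X$-morphisms. Charts are regarded as germs: $U$ may be replaced by an affine equivariant \'etale neighbourhood of $V$.

A \emph{morphism} of charts $u:(U',f')\to(U,f)$ is a pair of germs of $B$-morphisms $r:U'\to U$ and $\iota:U\to U'$, both equal to the identity on $V$, such that
\[r\iota=\mathrm{id},\qquad g:=f'-fr\in J^2,\]
where $J$ is the ideal of $\iota(U)$. We identify $U$ with $\iota(U)$. Morphisms compose in the evident way.

For an affine space $S=\A^n$ with trivial action, let $\sC(V,S)$ be the category of charts of $V\times S$ over $B\times S$. We call these \emph{families of charts}. If $V_1\to V$ is smooth, a \emph{smooth lift} of a family $(U,f)$ is a smooth map $U_1\to U$ whose fibre over $V\times S$ is $V_1\times S$. It is a family of charts of $V_1$.

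For a chain $\underline V=(V_0\leftarrow\dots\leftarrow V_m)$ in $\sV_H$, let $\sC(\underline V,S)$ be the category of towers of smooth lifts $U_0\leftarrow\dots\leftarrow U_m$. A morphism of towers is a morphism $(r,\iota)$ from $U_0'$ to $U_0$, with an identification of the first tower with the inverse image of the second under $r$. The following proposition is proved in Appendix \ref{app:B}.

\begin{prop}\label{prop:charts}
Let $\fs$ be a d-critical structure.
\begin{enumerate}
\item Smooth lifts exist. The objects of $\sV_1$ cover $X$. As $V$ runs through $\sV_{\Gm}$, the $V^0$ cover $X^0$ and the $V^+$ cover $X^+$.
\item For a morphism of families of charts, the germ $(U',g)$ is isomorphic over $U$ to an equivariant vector bundle with an invariant nondegenerate quadratic form.
\item Every family of charts receives a morphism from a constant family. The space $\colim_S|\sC(\underline V,S)|$ is contractible.
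\end{enumerate}
\end{prop}

Here $|-|$ is the classifying space, and the colimit is taken over all polynomial maps between affine spaces.

Let $\Tw$ be the quotient sheaf $\E^\simeq/\Pic\E$. A \emph{twist} is a torsor $\ft$ under $\Pic\E$. It defines a twisted category $\E^\ft$, and a section of $\Tw$ is a twist $\ft$ together with an object of $\E^\ft$. Twisted objects can be tensored and pulled back. They also have $!$-inverse images, by descent, because $h^!$ commutes with smooth base change and with tensoring by invertible objects.

Let $T(V)$ denote $V$ or, when $H=\Gm$, possibly $V^+$. A \emph{system} assigns germs of data $D(c)$ and $D(u)$, based at $T(V)\times S$, to the objects $c$ and the morphisms $u:c'\to c$ of each $\sC(V,S)$. It also includes coassociative morphisms
\begin{equation}\label{eq:system}
D(c')\to D(c)\times D(u),\qquad D(u\circ v)\to D(u)\times D(v).
\end{equation}
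All of this must be natural for isomorphisms, base change in $S$ and smooth lifts. The coefficient of $D(u)$ is $\one$, and that of $D(c)$ is pulled back from a fixed motive on a fixed stack. In our examples the maps \eqref{eq:system} have the form $(r,\mathrm{id})$, so coassociativity and naturality are equalities between maps of varieties. A system is \emph{admissible} if:
\begin{enumerate}
\item[(a)] each $\Theta D(u)$ is invertible, is an inverse image from $T(V)$, and is compatible with base change in $S$;
\item[(b)] the products induced by \eqref{eq:system} are isomorphisms;
\item[(c)] $\Theta D$ is compatible with smooth lifts and with passing from a chart to a constant family.
\end{enumerate}

\begin{lemm}\label{lemm:glue}
An admissible system defines a point of $\lim_{V\in\sV_H^{\mathrm{op}}}\Tw(T(V))$, represented on $T(V)$ by $\Theta D(c)$ for any chart $c$ of $V$. Its twist depends only on the $D(u)$. Products of systems give tensor products. A morphism of admissible systems that is invertible on the $\Theta D(u)$ gives an identification of the twists and a morphism of the twisted objects.
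\end{lemm}

\begin{proof}
Every family $c$ receives a morphism from a constant family. By (a), (b) and (c), $\Theta D(c)$ is therefore an inverse image from $T(V)$ and is compatible with base change in $S$. The functor $\E(T(V))\to\E(T(V)\times S)$ is fully faithful, so we may regard all values as objects of $\E(T(V))$.

Send a chain $c_0\xleftarrow{u_1}\cdots\xleftarrow{u_p}c_p$ to $(D(c_0),D(u_1),\dots,D(u_p))$. By \eqref{eq:system}, this is a lax map of semi-simplicial objects from the nerve to the bar construction for the product of data. Apply the lax monoidal functor $\Theta$. By (b) all comparison arrows become invertible. We thus get a map of semi-simplicial spaces to
\[[p]\mapsto\E(T(V))^\simeq\times\bigl(\Pic\E(T(V))\bigr)^p.\]
Its realization maps $|\sC(V,S)|$ to $\Tw(T(V))$, naturally in $S$.

Apply this at all levels of a tower. By (c) we obtain maps
\[\colim_S|\sC(\underline V,S)|\to\lim_l\Tw(T(V_l)),\]
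natural in the simplex $\underline V$. Their sources are contractible, and $\sV_H$ is the colimit of its simplices. This gives the required point.

Forgetting the first factor of the bar construction gives the twist. The assertion on products holds because $\Theta$ is lax symmetric monoidal. For a morphism of systems, repeat the construction with the arrow category of $\E$, whose invertible objects are the isomorphisms between invertible objects.
\end{proof}

If the coefficient depends functorially on a motive $A$, we replace the first factor of the bar construction by a functor category. The result is then functorial in $A$, with a twist independent of $A$.

\begin{prop}\label{prop:P}
A d-critical structure on $X/B$ determines a twist $\ft_X$ and a functor $\sP_X:\E(B)\to\E^{\ft_X}(X)$. A chart $(U,f)$ of $V$ trivializes $\ft_X|_V$ and identifies $\sP_X(A)|_V$ with $\Phi_f(A|_U)|_V$.
\end{prop}

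\begin{proof}
Take $H=1$, $T(V)=V$, $D(c)=(U,f;A)$ and $D(u)=(U',g)$. This system is admissible by Proposition \ref{prop:charts}(2), Lemma \ref{lemm:quad} and smooth base change. By Proposition \ref{prop:charts}(1), $\sV_1$ is a covering sieve in the category of affine varieties smooth over $X$, with smooth morphisms. So the limit in Lemma \ref{lemm:glue} is $\Tw(X)$, by smooth descent (compare \cite[\S1.2]{KKPS}).
\end{proof}

An \emph{orientation} $\ell$ is a trivialization of $\ft_X$. It amounts to a coherent family of invertible objects $\ell_c$ with isomorphisms $\ell_c\otimes\Phi_g|_V\simeq\ell_{c'}$, compatible with families and smooth lifts. It turns $\sP_X$ into a functor $\sP_{X,\ell}:\E(B)\to\E(X)$ with
\[\sP_{X,\ell}(A)|_V\simeq\Phi_f(A|_U)|_V\otimes\ell_c^{-1}.\]

\section{Main results}\label{sec:main}

Let $X\to B$ be a $\Gm$-equivariant morphism of stacks, where $B$ has affine diagonal, and let $\fs$ be an invariant d-critical structure on it. Then $B^0$ also has affine diagonal, and $\fs$ restricts to a potential $\fs^0$ on $X^0/B^0$.

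Let $c=(U,f)$ be an equivariant chart of $V$. Along $U^0$, the invariant form $d_{U/B}f$ has only a component of weight zero. So $c^0=(U^0,f^0)$ is a chart of $V^0$, and $\fs^0$ is d-critical by Proposition \ref{prop:charts}(1). On $V^0$, put
\[\vartheta_c=\Th(T^{>0}_{U/B})\otimes\Th(T^{>0}_{V/X})^{-1}.\]

\begin{theo}\label{theo:main}
There is an identification $\ft_X|_{X^0}\simeq\ft_{X^0}$ under which, naturally in equivariant $A\in\E(B)$,
\begin{equation}\label{eq:main}
L_X\sP_X(A)\simeq\sP_{X^0}(L_BA).
\end{equation}
An orientation $\ell$ of $X$ thus induces an orientation $\ell^0$ of $X^0$, and $\ell^0_{c^0}\simeq\ell_c|_{V^0}\otimes\vartheta_c$ for every equivariant chart $c$. If $\ell_c|_{V^+}$ is equivariant for a collection of charts whose $V^0$ cover $X^0$, then
\begin{equation}\label{eq:integral}
\pi^+_!e^{+*}\sP_{X,\ell}(A)\simeq\sP_{X^0,\ell^0}(\pi^+_!e^{+*}A).
\end{equation}
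\end{theo}

\begin{proof}
Hyperbolic localization commutes with smooth inverse images only up to Thom twists, which makes the local isomorphisms hard to glue directly. We glue instead a zigzag of morphisms on $X^+$, and then show that $s^{+!}$ inverts it.

\smallskip\noindent\emph{Step 1: six systems.}
Put $A^+=e^{+*}A$ and $A^0=s^{+!}A^+$. On $B^+$ we have the counit $s^+_!A^0\to A^+$ and the projection isomorphism $\pi^{+*}A^0\otimes s^+_!\one\simeq s^+_!A^0$. For an equivariant chart, let $F\subset U^+$ be the inverse image of $V^0$ under $\pi^+$. Consider the following systems, based at $V^+$. We suppress $S$ from the notation.
\[
\begin{array}{c|l|l}
n&D_n(c)&D_n(u)\\\hline
1&(U,f,V^+,V^+;A)&(U',g,V^+,V^+)\\
2&(U,f,U^+,V^+;A)&(U',g,U'^+,U^+)\\
3&(U^+,f,U^+,V^+;A^+)&(U'^+,g,U'^+,U^+)\\
4&(U^+,f,U^+,V^+;s^+_!A^0)&(U'^+,g,U'^+,U^+)\\
5&(U^+,f,F,V^+;s^+_!A^0)&(U'^+,g,F',F)\\
6&(U^0,f^0;A^0)\times(U^+,0,F,V^+;s^+_!\one)&(U'^0,g^0)\times(U'^+,0,F',F)
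\end{array}
\]
Consecutive rows are related by morphisms of systems. These are, in order, the identity of $U$, the inclusion $U^+\subset U$, the counit, the identity of $U^+$, and $(\pi^+,\mathrm{id})$. The last one is a morphism of data because $f=f^0\pi^+$ on $U^+$ and $g=g^0\pi^+$ on $U'^+$. Writing $\Theta_n=\Theta D_n$, we obtain
\begin{equation}\label{eq:zigzag}
\Theta_1\leftarrow\Theta_2\to\Theta_3\leftarrow\Theta_4\to\Theta_5\leftarrow\Theta_6.
\end{equation}
We shall use the following consequence of Proposition \ref{prop:local}(2):
\begin{itemize}
\item[$(*)$] on an affine $\Gm$-variety, if $L$ kills an equivariant object $M$, then it kills $\Phi_f(M)$ for every invariant function $f$.
\end{itemize}

\smallskip\noindent\emph{Step 2: gluing the zigzag.}
Fix a morphism $u$. By Proposition \ref{prop:charts}(2), $(U',g)$ is an equivariant quadratic bundle on $U$. Zariski-locally on $U^0$, decompose it by weights and diagonalize the part of weight zero. By Lemma \ref{lemm:lift}(1), applied to the scheme of isometries, this normal form extends to an equivariant \'etale neighbourhood. The attractors of these neighbourhoods cover $U^+$. To check that a morphism is invertible we may therefore assume
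\[U'=U\times R^0\times R^+\times R^-,\qquad g=q(z)+\langle x,y\rangle.\]
Here $R^0$ is a trivial representation, $R^+$ has positive weights, $R^-$ is its dual, and $q$ has invariant coefficients. Then $U'^+=U^+\times R^0\times R^+$ and $F'=F\times R^+$.

We claim that \eqref{eq:zigzag}, evaluated at $u$, consists of isomorphisms. For the first arrow, this holds because $\Phi_g$ is supported on $U$. For the second, Lemma \ref{lemm:quad}(1) allows us to replace the base $U$ by $U^+$. Now let $\Gm$ act on $R^+\times R^-$ only, and apply $(*)$ to the cone of $\one\to\one_{U'^+}$. It shows that
\[\Phi_g|_{U'^+}\to\Phi_{g|U'^+}\]
becomes invertible after $!$-restriction to $U^+\times R^0$, and hence after $!$-restriction to $U^+$. Finally, $\Phi_{g|U'^+}$ is the object $\gamma(q)$ on $U^+\times R^+$, extended by zero. By purity, the remaining arrows identify $\Theta_3(u),\dots,\Theta_6(u)$ with $\gamma(q)\otimes\Th(R^+)^{-1}$. This proves the claim.

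Row 1 computes the restriction to $V^+$ of the system of Proposition \ref{prop:P}, so it is admissible. Row 2 has the same values, by Lemma \ref{lemm:support}. By the claim, the admissibility conditions on the $D_n(u)$ hold in every row.

For $M\in\E(U^+)$, Lemma \ref{lemm:quad}(2) identifies $\Phi_{f'}(M)$ on $U'^+$ with the inverse image of $\Phi_f(M)\otimes\gamma(q)$ to $U^+\times R^+$. Purity for the zero section of $R^+$ then shows that $\Theta_n(c)\otimes\Theta_n(u)\to\Theta_n(c')$ is invertible for $n\geq3$. A smooth lift induces smooth maps on $U^+$ and $U^0$, under which $V^+$, $V^0$ and $F$ pull back to their counterparts. So (c) follows from smooth base change. All six rows are therefore admissible.

The first factor of row 6 is the system defining $\sP_{X^0}(A^0)$. Its values on morphisms are invertible, so the second factor inherits (a). The second factor satisfies (b) and (c) by purity and smooth base change.

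Apply Proposition \ref{prop:charts}(1) to $X$ and then to the successive matching spaces. We obtain a semi-simplicial object $V_\bullet$, made of disjoint unions of objects of $\sV_{\Gm}$ and with smooth face maps, such that $V^0_\bullet\to X^0$ and $V^+_\bullet\to X^+$ are hypercovers. Here we use that $(-)^0$ and $(-)^+$ commute with fibre products. By Lemma \ref{lemm:glue} and descent, \eqref{eq:zigzag} becomes a zigzag of twisted objects on $X^+$:
\begin{equation}\label{eq:global}
e^{+*}\sP_X(A)\leftarrow\Theta_2\to\Theta_3\leftarrow\Theta_4\to\Theta_5\leftarrow\pi^{+*}\sP_{X^0}(A^0)\otimes\Omega.
\end{equation}
The twisted object $\Omega$ comes from the second factor of row 6. Neither $\Omega$ nor the identifications of twists depend on $A$.

\smallskip\noindent\emph{Step 3: $s^{+!}$ inverts \eqref{eq:global}.}
By Lemma \ref{lemm:contraction}, it suffices to fix an equivariant chart and apply $s^{+!}_V$ to \eqref{eq:zigzag}. The same lemma gives $s^{+!}s^+_!\simeq\pi^+_!s^+_!=\mathrm{id}$ on $B^0$.

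The first arrow is already invertible. On $U$, the cones of $A\to e^+_*A^+$ and of $e^+_*(s^+_!A^0)\to e^+_*A^+$ are equivariant and are killed by $L_U$. So $(*)$ settles the second and third arrows. The map $U^+\to B^+\times_{B^0}U^0$ is smooth by Lemma \ref{lemm:atlas}. Hence $F$ is the critical locus of $f$ on $U^+$ relative to $B^+$, and the fourth arrow is invertible by Lemma \ref{lemm:support}.

For the last arrow, consider for equivariant $M\in\E(U^+)$ the product
\begin{equation}\label{eq:last}
\pi^{+*}\Phi_{f^0}(A^0)\otimes M\to\Phi_f(\pi^{+*}A^0\otimes M).
\end{equation}
We have to take $M=(s^+_!\one)|_{U^+}$, restrict to $F$, and take the $!$-restriction to $V^0$. By Proposition \ref{prop:local}(1) for $F$ and base change, it is enough to show that $\pi^+_!$ inverts \eqref{eq:last}. If $\pi^+_!M=0$, then $\pi^+_!$ kills both sides, by the projection formula and $(*)$. So we may replace $M$ by $s^+_{U*}s^{+!}_UM$. In our case Lemma \ref{lemm:contraction} gives
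\begin{equation}\label{eq:thom}
s^{+!}_UM\simeq\Th(T^{>0}_{U/B})^{-1}.
\end{equation}
For the direct image of an invertible object on $U^0$, the map \eqref{eq:last} is an isomorphism, because $\Phi$ commutes with closed direct images and with invertible twists.

\smallskip\noindent\emph{Step 4: conclusion.}
The natural morphism
\[\sP_{X^0}(A^0)\otimes s^{+!}\Omega\to s^{+!}\bigl(\pi^{+*}\sP_{X^0}(A^0)\otimes\Omega\bigr)\]
is invertible. Indeed, on a chart, Proposition \ref{prop:local}(1) turns it into the projection formula for $\pi^+_!$. By \eqref{eq:thom}, the base change argument of Step 3 and Lemma \ref{lemm:contraction}, a chart $c$ identifies $s^{+!}\Omega|_{V^0}$ with $\vartheta_c^{-1}$.

So $s^{+!}\Omega$ is an invertible twisted object, that is, a trivialization of its own twist. This identifies $\ft_X|_{X^0}$ with $\ft_{X^0}$, and gives both \eqref{eq:main} and the formula for $\ell^0$. Under the last hypothesis of the theorem, $e^{+*}\sP_{X,\ell}(A)$ is equivariant on the given $V^+$. Lemma \ref{lemm:contraction}, applied to $X$ and to $B$, then turns \eqref{eq:main} into \eqref{eq:integral}.
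\end{proof}

\begin{rema}
Take $X=B$. A potential is then a function $f$ on $B$, and the charts $U=V$ give an orientation with $\sP_{X,\ell}=\Phi_f$. Here $\Omega=s^+_!\one$, so the induced orientation is the one with $\sP_{X^0,\ell^0}=\Phi_{f^0}$. Extensions by zero of quasi-unipotent motives have zero $*$-direct image along $\A^1$, by the contraction lemma applied to generators. They therefore embed fully faithfully in $\E$. By Proposition \ref{prop:mon}, the case of \eqref{eq:integral} in which $B$ is a vector bundle is the monodromic form of \cite[Theorem 3.1]{Ivorra}.
\end{rema}

\section{Application to \'etale and virtual motives}\label{sec:etale}

In this section $k$ is algebraically closed and $\D=\mathbf{DA}^{\text{\'et}}(-,\mathbf Z)$. We show that orientations in the sense of Joyce trivialize $\ft_X$.

For a variety $Y$, the space $\mathrm{Map}_{\D(Y)}(\one,\one)$ is the discrete set of locally constant functions $Y\to\mathbf Z$. For smooth $Y$ this is the computation of \'etale motivic cohomology in weight zero, and the general case follows by cdh descent; see \cite{CDet}. In $\E(Y)$, the unit is a shift of the extension by zero of $\one_{Y\times\Gm}$, which has zero $*$-direct image to $Y$. So its endomorphisms are computed in $\D(Y\times\Gm)$, and they form the same discrete set. It follows that $\Pic\E(Y)$ is an ordinary groupoid, and that its \'etale-locally trivial objects are the $\mu_2$-torsors.

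Put $\LL^{1/2}=\gamma(z^2)$. Its square is $\gamma(xy)\simeq\LL$. The reflection $\varepsilon:z\mapsto-z$ acts on it by $-1$. Indeed, on the direct image of $\one$ under $z\mapsto z^2$, the endomorphism $1+\varepsilon$ factors through the trace to $\one_{\A^1}$, which is zero in $\E(k)$.

For a morphism of charts of codimension $n$, let $\mathrm{or}(g)$ be the $\mu_2$-torsor of the volume forms $dz_1\wedge\dots\wedge dz_n$ on the normal bundle, where $g=\sum z_l^2$.

\begin{lemm}\label{lemm:sign}
There are isomorphisms $\iota^*\Phi_g\simeq\LL^{n/2}\otimes\mathrm{or}(g)$, compatible with composition and base change.
\end{lemm}

\begin{proof}
\'Etale-locally, choose fibre coordinates with $g=\sum z_l^2$. They give a morphism of data $(U',g)\to(\A^1,z^2)^n$, and hence an isomorphism $\LL^{n/2}\simeq\iota^*\Phi_g$. A change of coordinates $\varphi$ multiplies it by a sign, which is locally constant in families. The family $\lambda^{-1}\varphi(\lambda z)$ joins $\varphi$ to its linear part in $\mathrm O_n$. Since $\mathrm{SO}_n$ is connected and a reflection acts by $-1$, the sign is the determinant of the linear part. So the local isomorphisms glue as stated. Composition corresponds to concatenation of coordinates.
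\end{proof}

For a chart $c$, put
\[d_c=\dim(U/B)-\dim(V/X),\qquad\delta_c=\det\Omega_{U/B}\otimes(\det\Omega_{V/X})^{-1}\quad\text{on }V_{\mathrm{red}}.\]
Smooth lifts preserve $d_c$ and $\delta_c$; we write their relative differentials on the left. A morphism of charts identifies $\delta_c^{\otimes2}$ with $\delta_{c'}^{\otimes2}$ by wedging with $dz_1\wedge\dots\wedge dz_n$ on the right. These two operations commute. Units on $V_{\mathrm{red}}\times S$ are constant along $S$. So by Proposition \ref{prop:charts}(3), the $\delta_c^{\otimes2}$ glue to a line bundle $K_X$ on $X_{\mathrm{red}}$. This is the canonical bundle of \cite{Joyce,KKPS}.

Given a square root $K_X^{1/2}$, let $Q_c$ be the $\mu_2$-torsor of isomorphisms $K_X^{1/2}\to\delta_c$ whose square is the given identification, as in \cite{BBDJS}. Then $Q_{c'}=Q_c\otimes\mathrm{or}(g)$. By Lemma \ref{lemm:sign},
\[\ell_c=\LL^{d_c/2}\otimes Q_c\]
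is an orientation. No higher coherence is needed, because $\Pic\E$ is a sheaf of ordinary groupoids.

Call an orientation \emph{normalized} if $\ell_c$ is \'etale-locally isomorphic to $\LL^{d_c/2}$. Square roots of $K_X$ and normalized orientations both form $\mu_2$-gerbes, and our construction is a morphism of $\mu_2$-gerbes. It is therefore an equivalence. From now on $\sP_X$ denotes the untwisted functor attached to a square root.

For an equivariant chart, let $d_c^+$ and $d_c^-$ be the ranks of the attracting and repelling parts of $T_{U/B}-T_{V/X}$. Smooth lifts and morphisms of charts do not change $d_c^+-d_c^-$. It therefore defines a locally constant function $\ind$ on $X^0$.

\begin{theo}\label{theo:etale}
In the situation of Section \ref{sec:main}, a square root of $K_X$ induces a square root of $K_{X^0}$ such that, naturally in equivariant $A$,
\[\pi^+_!e^{+*}\sP_X(A)\simeq\LL^{\ind/2}\otimes\sP_{X^0}(\pi^+_!e^{+*}A).\]
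In particular, let $X$ be a quasi-separated d-critical stack, locally of finite type over $k$ and with affine stabilizers, equipped with a square root of $K_X$. Then, with integer coefficients,
\[\mathrm{gr}_!\,\mathrm{ev}^*\sP_X(\one)\simeq\LL^{\ind/2}\otimes\sP_{\mathrm{Grad}(X)}(\one).\]
\end{theo}

\begin{proof}
The action on $V^+$ extends to $\A^1$, and $\mu_2$-torsors are homotopy invariant. So $\ell_c|_{V^+}$ is equivariant and \eqref{eq:integral} applies. \'Etale-locally,
\[\ell^0_{c^0}\simeq\LL^{d_c/2-d_c^+}=\LL^{d_{c^0}/2}\otimes\LL^{-\ind/2}.\]
Hence $\ell^0\otimes\LL^{\ind/2}$ is normalized, and it corresponds to a square root of $K_{X^0}$. For the last assertion take $B=\Spec k$ and the trivial action.
\end{proof}

This applies to the truncation of every oriented $(-1)$-shifted symplectic stack that satisfies our conventions \cite{BBBJ}.

For an oriented d-critical variety $a:X\to\Spec k$, the motive $a_!\sP_X(\one)$ is constructible, since $\Psi$ and $a_!$ preserve constructibility \cite{Ayoub}. Let $[X]^{\mathrm{vir}}$ be its class in the Grothendieck ring of constructible exponential motives.

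\begin{coro}
Let $X$ be a proper oriented d-critical variety with a $\Gm$-action preserving $\fs$, and let $X^0_\alpha$ be the connected components of $X^0$. Then
\[[X]^{\mathrm{vir}}=\sum_\alpha\LL^{\ind_\alpha/2}\,[X^0_\alpha]^{\mathrm{vir}}.\]
\end{coro}

\begin{proof}
By the valuative criterion, $e^+$ is bijective on field-valued points. So it is an isomorphism over the reduced strata of some stratification of $X$. Use the localization triangles and Theorem \ref{theo:etale}.
\end{proof}

\appendix

\section{Equivariant atlases and the contraction lemma}\label{app:A}

In the first lemma, all varieties are affine with an action of $H$, and all maps are equivariant. We use two facts. Taking invariants is exact, and disjoint invariant closed subsets are separated by an invariant function. The second fact lets us shrink to invariant affine neighbourhoods.

\begin{lemm}\label{lemm:lift}
Let $C\subset U$ be an invariant closed subscheme.
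\begin{enumerate}
\item A section over $C$ of a smooth map $P\to U$ extends to an \'etale neighbourhood of $C$. Given one extension $\rho$, the germs of all extensions are identified with the germs of invariant sections of $\rho^*T_{P/U}$ that vanish on $C$, compatibly with base change.
\item Every smooth map $C'\to C$ is the base change of a smooth map $U'\to U$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Regard $C$ as a closed subscheme of $P$. Its ideal surjects onto $\Omega_{P/U}|_C$. So there is an invariant section of $T_{P/U}$ that vanishes on $C$ and whose vertical derivative along $C$ is the identity. Its zero scheme is \'etale over $U$ along $C$, and after shrinking it is the required neighbourhood. In the same way we find a $U$-map $P\to\rho^*T_{P/U}$ that sends $\rho$ to the zero section and is \'etale along it. This gives the second assertion.

(2) Embed $C'$ in $C\times R$, where $R$ is a representation. The normal bundle $N$ is the image of an invariant idempotent matrix. The scheme of idempotents is smooth, so by (1) the bundle $N$ extends to an \'etale neighbourhood of $C'$ in $U\times R$. Choose an invariant section of the extension that vanishes on $C'$ and whose derivative along $R$ is the projection $R\to N$. Take its zero scheme and shrink it around $C'$.
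\end{proof}

\begin{lemm}\label{lemm:atlas}
Let $\Gm$ act on a stack $X$, and let $h:V\to X$ run through the smooth equivariant maps from affine varieties. The maps $h^0$, $h^+$ and $b:V^+\to X^+\times_{X^0}V^0$ are smooth, and the fibres of $b$ over fields are affine spaces. The $V^0$ cover $X^0$, and so the $V^+$ cover $X^+$.
\end{lemm}

\begin{proof}
Smoothness follows from the infinitesimal criterion, because quasi-coherent sheaves on $B\Gm$ and $[\A^1/\Gm]$ over an affine base have no higher cohomology.

We use the following case of \cite[Theorem 1.1]{AHR2}. Let $y$ be a rational point of a stack $Y$ over a field $K$, and let $G$ be a linearly reductive subgroup of its stabilizer. Then $BG\to Y$ extends to a smooth map $[\Spec R/\mathrm{GL}_n]\to Y$, in whose source $BG$ is the residual gerbe of a closed point. This map is \'etale if $G$ is the whole stabilizer.

A $K$-point of $X^0$, with $K/k$ finitely generated, gives such a pair with $Y=[X_K/\Gm]$ and $G=\Gm$. The composite map to $B\Gm$ is injective on the stabilizer of the closed point, so it is affine after shrinking \cite[Proposition 3.2]{AHR1}. We get an affine $\Gm$-variety, smooth over $X_K$, with a fixed $K$-point above the given one. Spread it out over a smooth affine $k$-variety with function field $K$. This proves that the $V^0$ cover $X^0$.

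A fibre of $b$ parametrizes the equivariant sections of a smooth equivariant algebraic space $P\to\A^1_K$ through a given fixed point above $0$. We may replace $P$ by an affine equivariant \'etale neighbourhood of that point, since such sections lift uniquely \cite[\S1]{Richarz}. A section exists modulo each $t^n$, compatibly, by smoothness. So a section exists, because $K[t]$ is the graded limit of the rings $K[t]/t^n$. The \'etale map in the proof of Lemma \ref{lemm:lift}(1) now identifies the fibre with a vector space.
\end{proof}

The second part of the next lemma is the motivic form of the contraction principle for stacks \cite[Appendix C]{DG}.

\begin{lemm}\label{lemm:contraction}
For $h$ as above and $M\in\E(X^+)$, there is a natural isomorphism
\[h^{0*}s^{+!}M\simeq s^{+!}_Vh^{+*}M\otimes\Th(T_{V/X}^{>0}).\]
If $h^{+*}M$ is equivariant for a collection of maps $h$ whose $V^0$ cover $X^0$, then $s^{+!}M\to\pi^+_!M$ is an isomorphism.
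\end{lemm}

\begin{proof}
The formula follows from $h^{0!}s^{+!}=s_V^{+!}h^{+!}$ and purity. For the second assertion, base change to $V^0$, and let $M'$ be the inverse image of $M$ on $X^+\times_{X^0}V^0$. Our morphism factors as
\[s_V^{+!}b^!M'\to\pi^+_{V!}b^!M'=\pi^+_!b_!b^!M'\to\pi^+_!M'.\]
The first arrow is invertible by Proposition \ref{prop:local}(1). For the second it suffices that $b_\sharp\one\to\one$ be invertible. This can be checked over the strata of varieties mapping to the target of $b$. On a fine enough stratification, $b$ is a trivial bundle of affine spaces.
\end{proof}

\section{The category of critical charts}\label{app:B}

\begin{proof}[Proof of Proposition \ref{prop:charts}(1)]
Smooth lifts exist by Lemma \ref{lemm:lift}(2). Let $B'\to B$ and $V\to X\times_BB'$ be smooth and equivariant, with $B'$ and $V$ affine. By Lemma \ref{lemm:atlas}, it suffices to find a chart around each closed $H$-fixed point $x$ of such a $V$. (For $H=1$, apply that lemma to the trivial action and forget the actions.) A chart over $B'$ is also a chart over $B$, since $d_{U/B}f\in I\Omega_{U/B}$. So we work over $B'$, following the argument of \cite{Joyce} for minimal embeddings.

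Embed $V$ in $B'\times R$, with $R$ a representation, and cut by homogeneous equations. We obtain an equivariant smooth $U\supset V$ such that $dI$ vanishes at $x$. Choose an invariant representative $f$ of $\fs$. We claim that its derivatives generate $I$ at $x$. Shrinking $U$ then gives a chart.

The claim does not involve $H$, and it may be checked on a smooth lift. So we may assume that $V$ has a chart $(U_0,f_0)$. Extend the identity of $V$ to a germ $U\to U_0$, which is an immersion at $x$. Changing $f$ by an element of $I^2$ changes its derivatives by elements of $\mathfrak m_xI$. By Nakayama's lemma we may therefore take $f=f_0|_U$.

Choose \'etale coordinates $(v,w)$ on $U_0$ with $U=\{w=0\}$. As $w$ vanishes on $V$, we can write
\[w=\alpha\,\partial_vf_0+\beta\,\partial_wf_0\]
for some matrices $\alpha,\beta$. We have $\partial_v\partial_wf_0(x)=0$, because $\partial_wf_0|_U$ has entries in $I$. Differentiating in $w$ at $x$ thus shows that $\beta(x)$ is invertible. On $U$ we get $\partial_wf_0=-\beta^{-1}\alpha\,\partial_vf$, which proves the claim.
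\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:charts}(2)]
Let $N$ be the normal bundle of $\iota$, and let $q$ be the class of $g$ in $J^2/J^3$. At a point of $V$, the relative Hessian of $f'$ is the orthogonal sum of those of $f$ and $q$. Its kernel is the relative tangent space of $V$, which is tangent to $U$. Hence $q$ is nondegenerate near $V$.

By the proof of Lemma \ref{lemm:lift}(1), we may identify the germ $U'$ with $N$ over $U$. Write $g=\beta(w,w)$, where $w$ is the tautological vector and $\beta$ is an invariant symmetric form on $r^*N$ that restricts to $q$ on $U$. Near $U$, the scheme of isometries from $\beta$ to $q$ is smooth and affine over $U'$. Its identity section over $U$ extends to a germ $\varphi$, and then $g=q(\varphi w)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:charts}(3)]
Call a presheaf on affine spaces \emph{contractible} if its colimit is contractible. Taking colimits turns $\A^1$-homotopies into homotopies. A map of presheaves $P\to Q$ induces an equivalence on colimits if $P\times_QS$ is contractible for every $S\to Q$, since $Q$ is the colimit of these $S$.

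Fix a chart $(U_*,f_*)$ of $V$. Choose representations $R_1\subset R_2\subset\cdots$ whose union contains every character of $H$ infinitely often. Put
\[c_n=\bigl(U_*\times R_n\times R_n^\vee,\ f_*+\langle x,y\rangle\bigr).\]
After choosing complements, projections and zero sections give morphisms $c_{n+1}\to c_n$. For a family $c=(U,f)$ over $S$, consider the presheaf on affine spaces over $S$
\[P_c(S')=\colim_n\mathrm{Hom}(c_n\times S',c_{S'}).\]
We show that $P_c$ has a section over $S$ and is contractible. Write an element as $(r,\iota)$ with $\iota=(\rho,a,b)$. We make the three choices $\rho$, $(a,b)$ and $r$ in turn, and show that each is possible and forms a contractible presheaf.

\smallskip\noindent\emph{The map $\rho$.}
It is a germ $U\to U_*$ over $B$ extending the projection $V\times S\to V$, that is, an extension of a given section of $U\times_BU_*\to U$. By Lemma \ref{lemm:lift}(1), such germs exist and form a module. Scaling contracts it.

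\smallskip\noindent\emph{The pair $(a,b)$.}
It consists of invariant elements $a\in I\otimes R_n$ and $b\in I\otimes R_n^\vee$ with
\[\langle a,b\rangle=f-f_*\rho.\]
The right side is an invariant element of $I^2$, because both terms represent $\fs$. So it is a sum of products of homogeneous elements of $I$ of opposite weights, and a solution $(a^0,b^0)$ exists. Given $n$, place this solution in a complement of $R_n$ in some $R_{n'}$. The linear homotopies
\[(a,0;b,0)\sim(a,0;b,b^0)\sim(0,a^0;b,b^0)\sim(0,a^0;0,b^0)\]
run through solutions. Thus each stage is null-homotopic in a later one, and the colimit is contractible.

\smallskip\noindent\emph{The retraction $r$.}
Write $(U',f')$ for $c_n\times S$, so that $f'\iota=f$. All differentials here are relative to $B\times S$. At a point of $V\times S$, a vector killed by $d\iota$ lies in the kernel of the Hessian of $f$. It is therefore tangent to $V$, and so it is zero. Hence $\iota$ is unramified near $V\times S$, with a normal bundle $N$.

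A splitting of $\iota^*T_{U'}\to N$ maps the first infinitesimal neighbourhood of the zero section of $N$ to $U'$. By Lemma \ref{lemm:lift}(1), this extends to an \'etale germ $N\to U'$. So $\iota$ is isomorphic to the zero section of $N$, and it has a retraction $r_1$.

The class of $f'-fr_1$ in $J/J^2=N^\vee$ vanishes on $V\times S$, because $df'$ and $df$ do. The derivatives of $f$ generate $I$, so this class is $df\circ\alpha$ for an equivariant map $\alpha:N\to T_U$. Correct $r_1$ by $\alpha$ to first order, and extend by Lemma \ref{lemm:lift}(1). We obtain a retraction $r_0$ with $f'-fr_0\in J^2$. By the same lemma, the other retractions with this property correspond to the invariant sections $\xi$ of $J\cdot r_0^*T_U$ with $df(\xi)\in J^2$. This condition is linear, so scaling contracts them. This finishes the proof of the assertion on $P_c$.

\smallskip
In particular, $c$ receives a morphism from a constant family. Now let $\widetilde\sC(S)$ be the colimit over $n$ of the categories of objects of $\sC(V,S)$ under $c_n\times S$. It is a filtered colimit of categories with initial objects, so its classifying space is contractible. Consider the forgetful functor $\widetilde\sC\to\sC(V,-)$ on groupoids of chains of length $p$. Its fibre over a chain with source $c$ is $P_c$. Taking colimits over $S$ and over $p$ shows that $\colim_S|\sC(V,S)|$ is contractible.

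Finally, for a chain $\underline V$, forgetting the top level of a tower is a fibration in groupoids. Its fibres are the groupoids of smooth lifts. By Lemma \ref{lemm:lift}, a smooth lift exists, any two are isomorphic as germs, and the presheaf of automorphisms of one of them is contractible. So these fibres are contractible, and induction on the length of $\underline V$ completes the proof.
\end{proof}

\end{document}
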